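\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Y}[1]{\|#1\|_{Y}}

\begin{document}

\title{One-to-one Correspondence between Modulational Instability Spectra and Nonlinear Excitations on a Continuous Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all solutions of the focusing nonlinear Schr\"odinger equation whose distance from a continuous wave, in the Wiener norm, is $o(1/|z|)$ as $z\to-\infty$. They correspond one-to-one to the non-resonant spectra of linear modulational instability. A spectrum may be discrete or continuous, and it may extend to the frequencies where the gain vanishes. Each excitation is obtained from its spectrum by a linear integral equation and is regular for all propagation distances. The Peregrine rogue wave lies exactly on the border of this class. We also prove that a generic spectrum compressed toward the resonant frequency produces a dilute gas of Peregrine waves, located at the zeros of an explicit Fredholm determinant.
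\end{abstract}
\maketitle

\section{Introduction}

Modulational instability (MI) amplifies weak sidebands of a continuous wave (CW), and it underlies pulse train formation and extreme events in fibers and on water \cite{Agrawal}. Its nonlinear stage is usually discussed in terms of the Akhmediev breather (AB) \cite{AB}, the Peregrine rogue wave (RW) \cite{RW,Kibler} and the Kuznetsov-Ma breather (K-M) \cite{KM}. Zhao and Ling \cite{ZL} placed these solutions on the MI gain plane by the dominant frequency and propagation constant of each perturbation. They found the RW on the ``resonance line'' of zero perturbation frequency, and left open its relation to baseband MI \cite{Baronio}. The approach was later extended to coupled systems \cite{LZYG}. However, it attaches one frequency to a solution that is already known. It does not tell which excitation grows from a given spectrum, or whether the list of excitations is complete.

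For periodic perturbations much more is known. There are finitely many unstable modes, the unstable manifold consists of multi-ABs \cite{Its,AH,LM}, and nearby solutions have been described by finite-gap theory \cite{GS}. On the infinite line, special localized perturbations give superregular breathers \cite{ZG}. Inverse scattering relates MI to the continuous spectrum and gives the long-distance behavior of generic, rapidly decaying perturbations \cite{BF,BM}. Continuum limits of breathers, including a gas of ABs, have been constructed by Riemann-Hilbert methods \cite{FGP,Weng}. Recently, unstable manifolds with exponential rates were constructed for truncated Dysthe equations \cite{Andrade} and, locally, for Stokes water waves \cite{Stokes}. To our knowledge, the solutions that emerge from a CW on the line have not been classified. The difficulty is that the gain takes arbitrarily small values, so there is no spectral gap and the growth need not be exponential.

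In this paper, we give this classification for all solutions that approach the CW faster than the RW does. We construct a global solution from every non-resonant MI spectrum (Theorem \ref{t1}). Our main result is that there are no other such solutions, and that different spectra give different ones (Theorem \ref{t2}). No periodicity, localization or exponential rate is assumed. We then show how baseband MI turns into RWs at resonance, and compute their positions from the spectrum (Theorem \ref{t3}).

\section{The exact correspondence between modulational instability and nonlinear excitations}

\subsection{Linear stability analysis and non-resonant spectra}

A self-focusing Kerr fiber is described by the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}
i\Psi_z+\tfrac12\Psi_{tt}+|\Psi|^2\Psi=0 .
\end{equation}
By scaling, the CW can be taken as $e^{iz}$. We write $\Psi=e^{iz}u$ and $u=1+y$, where $y=y_1+iy_2$ with $y_1,y_2$ real. Then
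\begin{equation}\label{eq}
y_z=Ly+f(y),\qquad Ly=i(\tfrac12y_{tt}+2y_1),\qquad f(y)=i(|y|^2+2y_1y+|y|^2y).
\end{equation}
At frequency $\omega$, the operator $L$ acts on $(y_1,y_2)$ as
\begin{equation}
L=\frac12\begin{pmatrix}0&\omega^2\\4-\omega^2&0\end{pmatrix},\qquad
e^{xL}=\cosh\gamma x+\frac{\sinh\gamma x}{\gamma}L,\qquad \gamma=\tfrac12|\omega|\sqrt{4-\omega^2}.
\end{equation}
The MI band is $0<|\omega|<2$. There the gain $\gamma$ is positive, and $\Pi_\pm=(\gamma\pm L)/2\gamma$ project on the growing and decaying modes. Outside the band $\gamma$ is zero or imaginary.

We measure a perturbation by its total spectral amplitude, the Wiener norm
\[
\|y\|=|\hat y|(\mathbb R),\qquad y(t)=\int e^{i\omega t}\,d\hat y(\omega),
\]
where $\hat y$ is a finite complex measure. It is finite for localized and for periodic $H^1$ signals, and for absolutely convergent almost periodic ones. We have $\sup|y|\le\|y\|$ and $\|yy'\|\le\|y\|\|y'\|$, and every bounded Fourier multiplier is a bounded operator. A solution of (\ref{eq}) is understood in the sense of distributions and is assumed continuous in $z$ in this norm. Its restriction to a bounded set of frequencies is then $C^1$ in $z$, so (\ref{eq}) can be integrated frequency by frequency. The letter $C$ denotes constants.

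We parametrize the band by an angle $\alpha\in J=(0,\pi/2)\cup(\pi,3\pi/2)$:
\[
\omega=2\sin\alpha,\qquad \gamma=\sin2\alpha,\qquad \theta(\alpha)=i\omega t+\gamma z .
\]
The growing eigenvector is $(\sin\alpha,\cos\alpha)$. A \emph{spectrum} is a finite complex measure $\mu$ on $J$ with $d\mu(\alpha+\pi)=-\overline{d\mu(\alpha)}$. It defines the linear MI wave
\begin{equation}\label{v}
v[\mu]=2i\int_Je^{\theta-i\alpha}\,d\mu,\qquad \|v[\mu]\|=2m(z),\qquad m(z)=\int_Je^{\gamma z}\,d|\mu| .
\end{equation}
Every solution of $v_z=Lv$ with $\|v\|\to0$ as $z\to-\infty$ has this form. Indeed, the density of $\hat v$ with respect to a fixed measure tends to zero almost everywhere along a sequence $z\to-\infty$, and only growing modes do so. The symmetry of $\mu$ expresses that $v_1$ and $v_2$ are real.

We call a spectrum \emph{non-resonant} if
\begin{equation}\label{nr}
|\mu|\{\gamma\le\varepsilon\}=o(\varepsilon)\qquad(\varepsilon\to0).
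\end{equation}
This is equivalent to $m(z)=o(1/|z|)$ as $z\to-\infty$, because
\[
|\mu|\{\gamma\le\varepsilon\}\le e\,m(-1/\varepsilon),\qquad m(z)=|z|\int_0^\infty e^{\varepsilon z}|\mu|\{\gamma\le\varepsilon\}\,d\varepsilon\quad(z<0).
\]
Suppose that $|\mu|$ has a bounded continuous density in $\omega$. Then the band edges contribute only $O(\varepsilon^2)$, and (\ref{nr}) says precisely that the density vanishes at $\omega=0$, the resonance line of Ref.~\cite{ZL}.

\subsection{The excitation generated by a given spectrum}

Let $k(\alpha,\beta)=1/\sin\frac{\alpha+\beta}{2}$, and consider
\begin{equation}\label{int}
\phi(\alpha)-\int_Jk(\alpha,\beta)\phi(\beta)e^{\theta(\beta)}d\mu(\beta)=e^{-i\alpha/2},\qquad
u[\mu]=1+2i\int_Je^{\theta-i\alpha/2}\phi\,d\mu .
\end{equation}
Linear integral equations with an arbitrary measure go back to direct linearization \cite{FA}, and Fredholm determinant solutions are known for other soliton problems \cite{Poppe,Bertola}. What we need is solvability for all spectra obeying (\ref{nr}), although $k$ is singular where the gain vanishes.

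\begin{theorem}\label{t1}
For every non-resonant spectrum and all real $(t,z)$, Eq.~(\ref{int}) has a unique solution $\phi\in L^2(|\mu|)$. The function $e^{iz}u[\mu]$ is a real-analytic solution of the NLSE on the whole plane, and it is bounded on every half-plane $z\le Z$.
\end{theorem}

\emph{Proof. Step 1: compactness.} Since $\sin2\alpha+\sin2\beta=4\sin\frac{\alpha+\beta}2\cos\frac{\alpha+\beta}2\cos(\alpha-\beta)$, we have
\begin{equation}\label{kb}
|k(\alpha,\beta)|\le\frac4{\gamma(\alpha)+\gamma(\beta)} .
\end{equation}
If a positive measure $\nu$ satisfies $\nu\{\gamma\le\varepsilon\}\le\kappa\varepsilon$ for all $\varepsilon>0$, then for $x>0$
\[
\int\frac{\gamma^{-1/2}d\nu}{x+\gamma}\le\kappa\int_0^\infty\frac{\gamma^{-1/2}d\gamma}{x+\gamma}=\pi\kappa x^{-1/2}.
\]
For two such measures, the Schur test with the function $\gamma^{-1/2}$ therefore gives
\begin{equation}\label{schur}
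\big\|\,|k|\,\big\|_{L^2(\nu')\to L^2(\nu)}\le4\pi\sqrt{\kappa\kappa'} .
\end{equation}
Let $K\phi=\int k\phi\,d\mu$ on $L^2(|\mu|)$. By (\ref{nr}) and (\ref{schur}), the part of $K$ with $\gamma(\beta)\le\varepsilon$ tends to zero in norm as $\varepsilon\to0$. The remaining part has a bounded kernel. Hence $K$ is compact.

\emph{Step 2: invertibility.} Let $w$ be any bounded function with $w(\alpha+\pi)=\overline{w(\alpha)}$, for example $w=e^\theta$, and suppose $\phi=K(w\phi)$. For $\alpha,\beta\in(0,\pi/2)$ put
\begin{gather*}
\phi_1(\alpha)=\phi(\alpha),\quad \phi_2(\alpha)=\phi(\alpha+\pi),\quad
d\rho_1=\phi_1w\,d\mu,\quad d\rho_2=\phi_2\bar w\,d\bar\mu,\\
S(\alpha,\beta)=1/\sin\tfrac{\alpha+\beta}2,\qquad Q(\alpha,\beta)=1/\cos\tfrac{\alpha+\beta}2 .
\end{gather*}
The equation becomes $\phi_1=S\rho_1-Q\rho_2$ and $\phi_2=Q\rho_1+S\rho_2$. By definition $\int\phi_1d\bar\rho_2=\int\bar\phi_2d\rho_1$. We insert the two equations here; all integrals converge absolutely by (\ref{schur}). The $S$ terms cancel, leaving
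\[
0=\sum_{l=1,2}\iint Q\,d\rho_l\,d\bar\rho_l=\sum_{l=1,2}\sum_{j\ge0}\left|\int\frac{\tan^j(\alpha/2)}{\cos(\alpha/2)}\,d\rho_l\right|^2 .
\]
By the Weierstrass theorem $\rho_1=\rho_2=0$, so $\phi=0$. The Fredholm alternative shows that $I-Kw$ is invertible. Since $Ke^\theta$ is entire in $(t,z)$, the function $u[\mu]$ is real analytic.

The inverses are uniformly bounded for $z\le Z$. Otherwise there are unit vectors $\phi_j$ and bounded weights $w_j$ with $\phi_j-K(w_j\phi_j)\to0$. Along a subsequence, $\phi_j\to\phi$ strongly by compactness and $w_j\to w$ weak-$*$. Then $\phi=K(w\phi)$ with $\phi\ne0$, which is impossible. Thus $u[\mu]$ is bounded for $z\le Z$.

\emph{Step 3: the NLSE.} For $\mu$ compactly supported in $J$, define the Fredholm determinants
\begin{equation}\label{tau}
\tau_n=\det\big(I-Ke^{\theta-2in\alpha}\big).
\end{equation}
The shift $\alpha\to\alpha\pm\pi$ that exchanges the two arcs shows that $\bar\tau_n=\tau_{-n}$. The identity $(e^{-i(\alpha+\beta)}-1)k=-2ie^{-i(\alpha+\beta)/2}$ shows that, up to a similarity, the operators for $n=1$ and $n=0$ differ by rank one. It gives $u[\mu]=\tau_1/\tau_0$, where $\tau_0\neq0$ by Step 2.

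We use the following case of the Gram determinant lemma \cite[Lemma 1]{OY}. For constants $d_j$ and nonzero constants $p_j,q_l$ with $p_j+q_l\ne0$, the finite determinants
\[
\tau_n=\det\Big[\delta_{jl}+\frac{d_j(-p_j/q_l)^n}{p_j+q_l}\,e^{(p_j+q_l)x_1+(p_j^2-q_l^2)x_2+(p_j^{-1}+q_l^{-1})x_{-1}}\Big]
\]
satisfy, in Hirota's notation,
\[
(D_{x_1}D_{x_{-1}}-2)\tau_n\cdot\tau_n=-2\tau_{n+1}\tau_{n-1},\qquad (D_{x_1}^2-D_{x_2})\tau_{n+1}\cdot\tau_n=0 .
\]
Take $p_j=-e^{-i\alpha_j}$, $q_j=e^{i\alpha_j}$ and $d_j=-2ic_j$. Since $p_jq_j=-1$, the determinants depend on $x_1$ and $x_{-1}$ only through $t=x_1-x_{-1}$. With $x_2=iz/2$ they equal (\ref{tau}) for $\mu=\sum c_j\delta_{\alpha_j}$. Hence
\[
(D_t^2+2)\tau_0\cdot\tau_0=2|\tau_1|^2,\qquad (D_t^2+2iD_z)\tau_1\cdot\tau_0=0,
\]
which is the bilinear form of the NLSE for $e^{iz}\tau_1/\tau_0$.

A compactly supported spectrum is a weak limit of atomic ones with bounded total variation. By Hadamard's inequality the Fredholm series converge locally uniformly in complex $(t,z)$, so the bilinear equations persist. Finally, let $\mu_\varepsilon$ be the restriction of a non-resonant $\mu$ to $\gamma>\varepsilon$. By Steps 1 and 2, $u[\mu_\varepsilon]\to u[\mu]$ uniformly on a complex neighborhood of each real point. So $e^{iz}u[\mu]$ solves the NLSE. $\square$

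\subsection{Completeness of the correspondence}

\begin{theorem}\label{t2}
Let $u=1+y$ solve (\ref{eq}) on a half-plane $z\le z_*$. The following are equivalent.

(a) $\|y(z)\|=o(1/|z|)$ as $z\to-\infty$.

(b) There is a non-resonant spectrum $\mu$ such that $u=u[\mu]$ for all sufficiently negative $z$.

The spectrum $\mu$ is unique, and every non-resonant spectrum occurs. For $\mu\neq0$ we have $\|y-v[\mu]\|=o(\|v[\mu]\|)$ as $z\to-\infty$.
\end{theorem}

A translation by $(t_0,z_0)$ multiplies $\mu$ by $e^{i\omega t_0+\gamma z_0}$ in both (\ref{v}) and (\ref{int}). The map $v[\mu]\mapsto u[\mu]$ therefore turns the linear MI flow exactly into the nonlinear one, including the saturated stage.

The obstacle in the proof is that $L$ has Jordan blocks at $\omega=0,\pm2$. Inverting $\partial_z-L$ then costs two powers of $|z|$, while the quadratic terms gain only one. We recover the missing power by a quadratic change of variable, in the spirit of normal forms \cite{Shatah}.

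\emph{Proof.} Let $\Lambda=(1+\omega^2)^{-1}L$, which is a bounded multiplier. For $z_0\le-1$, let $Y$ be the Banach space of continuous functions on $z\le z_0$ such that
\[
N_y(z)=|z|\,\|y(z)\|+z^2\|\Lambda y(z)\|\to0\quad(z\to-\infty),\qquad \Y y=\sup_{z\le z_0}N_y(z).
\]
Let $V\subset Y$ be the closed subspace of solutions of $v_z=Lv$. Since $\|\Lambda v[\mu]\|\le C\int\gamma e^{\gamma z}d|\mu|\le Cm(z/2)/|z|$, it consists exactly of the waves $v[\mu]$ with non-resonant $\mu$. All constants $C$ below are independent of $z_0$.

\emph{Step 1: $u[\mu]$ is close to the linear wave.} Put $r(z)=\sup_{z'\le z}|z'|m(z')$ and $\nu=e^{\gamma z}|\mu|$. Then
\[
\nu\{\gamma\le\varepsilon\}\le e\,m(z-1/\varepsilon)\le e\,r(z)\,\varepsilon ,
\]
so by (\ref{schur}) the kernel $|k|$ has norm at most $4\pi e\,r(z)$ on $L^2(\nu)$. For small $r(z)$ we solve (\ref{int}) by iteration. This gives $u[\mu]=1+v[\mu]+R$, where $R=\sum_{j\ge1}R_j$ and
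\[
R_j=2i\int e^{-i(\alpha_0+\alpha_j)/2}\,k(\alpha_0,\alpha_1)\cdots k(\alpha_{j-1},\alpha_j)\prod_{l=0}^je^{\theta(\alpha_l)}d\mu(\alpha_l).
\]
Each $R_j$ is a superposition of exponentials $e^{i\omega t}$, so its norm is bounded by the integral of the absolute values. A $z$-derivative inserts the factor $\sum_l\gamma(\alpha_l)$. By (\ref{kb}), each $\gamma(\alpha_l)$ times an adjacent kernel is at most $4$, which cuts the chain of kernels in two. Thus
\begin{equation}\label{Rj}
\|R_j\|\le2(4\pi e\,r)^jm,\qquad \|\partial_zR_j\|\le8(j+1)(4\pi e\,r)^{j-1}m^2 .
\end{equation}
Since $r(z)\to0$, this proves (b)$\Rightarrow$(a) and the last assertion, and shows that every non-resonant $\mu$ occurs.

By Theorem \ref{t1}, $LR=R_z-f(v+R)$. Hence $N_R(z)\le Cr(z)^2$, and $R\in Y$. We regard $R$ as a function of $v\in V$. For small $r>0$ and $\Y v,\Y{v'}\le r$,
\begin{equation}\label{LipR}
\Y{R(v)-R(v')}\le Cr\Y{v-v'} .
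\end{equation}
To see this, write $R_j(v)-R_j(v')$ as $j+1$ terms with one factor $\mu-\mu'$ each. Then apply (\ref{Rj}) to the majorant $|\mu|+|\mu'|+(r/d)|\mu-\mu'|$, where $d=\Y{v-v'}$. In particular $v\mapsto v+R(v)$ is injective on a small ball. Any two given spectra lie in that ball when $z_0$ is sufficiently negative, so $\mu$ is unique.

\emph{Step 2: removal of the slow quadratic terms.} Let $\xi$ be the part of $y_1$ with frequencies $1\le|\omega|<3$, and $\eta$ the part of $y_2$ with $|\omega|<1$. From the form of $L$, the quantities
\begin{equation}\label{small}
y-\xi-i\eta,\qquad \partial_t^l(\xi_{tt}+4\xi),\qquad \partial_t^l\eta_{tt}\qquad(l=0,1)
\end{equation}
are bounded multipliers applied to $\Lambda y$. By (\ref{eq}), $\xi_z$, $\eta_z$ and their $t$-derivatives are bounded multipliers applied to $\Lambda y$ and $f(y)$. Define
\begin{equation}
B(y)=-\tfrac12(\xi^2+\eta^2)+i\xi\eta-\tfrac14(\xi_t-i\eta_t)^2 .
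\end{equation}
Write $\simeq$ for equality up to quadratic terms containing a factor from (\ref{small}). Then
\begin{gather*}
(\xi^2)_{tt}\simeq2\xi_t^2-8\xi^2,\quad (\xi_t^2)_{tt}\simeq32\xi^2-8\xi_t^2,\quad (\eta^2)_{tt}\simeq2\eta_t^2,\quad (\eta_t^2)_{tt}\simeq0,\\
(\xi\eta)_{tt}\simeq-4\xi\eta+2\xi_t\eta_t,\qquad (\xi_t\eta_t)_{tt}\simeq-4\xi_t\eta_t .
\end{gather*}
It follows that $LB\simeq2\xi\eta-i(3\xi^2+\eta^2)$. The quadratic part of $f$ is $\simeq-2\xi\eta+i(3\xi^2+\eta^2)$, so the two cancel. For any solution, $\tilde y=y-B(y)$ therefore obeys
\begin{equation}\label{nf}
\tilde y_z=L\tilde y+g(y).
\end{equation}
Here $g=f+LB-\partial_zB$ is the sum of a bounded bilinear form in $(y,\Lambda y)$ and bounded cubic and quartic forms in $y$. In particular $\|g\|\le C(\|y\|\|\Lambda y\|+\|y\|^3)$ for $\|y\|\le1$.

\emph{Step 3: a solution satisfying (a) belongs to $Y$.} By (a), $\|g\|=O(z^{-2})$. We claim that for large negative $z$
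\begin{equation}\label{ap}
\|\Lambda\tilde y(z)\|\le\frac{C\|\tilde y(z/2)\|}{|z|}+C\int_{-\infty}^{z/2}\|g\|\,dz' .
\end{equation}
Outside the band, $\Lambda e^{xL}$ is uniformly bounded, and it suffices to integrate (\ref{nf}) from $-\infty$. Inside the band put $n_\pm=\gamma\Pi_\pm\tilde y$, so that $L\tilde y=n_+-n_-$. The multipliers $\gamma\Pi_\pm$ are bounded, and
\[
\partial_zn_\pm=\pm\gamma n_\pm+\gamma\Pi_\pm g .
\]
Integration from $-\infty$ gives $\|n_-(z)\|\le C\int_{-\infty}^z\|g\|$. We integrate $n_+$ backward from $z/2$, where $n_+=\gamma\tilde y-n_-$, and use $\gamma e^{\gamma z/2}\le1/|z|$. This proves (\ref{ap}).

Let $\ell=\|\Lambda y\|$ and $\epsilon(z)=\sup_{z'\le z}|z'|\|y(z')\|$, which tends to zero. Equation (\ref{ap}) gives
\begin{equation}\label{ap2}
\ell(z)\le C\epsilon(z/2)\Big[\frac1{z^2}+\int_{-\infty}^{z/2}\frac{\ell(z')}{|z'|}\,dz'\Big].
\end{equation}
Put $W_M(z)=|z|\min(|z|,M)$ and $A_M=\sup_{z\le z_1}W_M\ell$. This is finite, since $\ell=O(1/|z|)$. For $z\le2z_1$, the integral in (\ref{ap2}) is at most $4A_M/W_M(z)$. Therefore
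\[
A_M\le\sup_{2z_1\le z\le z_1}z^2\ell+C\epsilon(z_1)(1+4A_M).
\]
We fix $z_1$ with $8C\epsilon(z_1)\le1$ and let $M\to\infty$. This shows that $z^2\ell$ is bounded, and then (\ref{ap2}) gives $z^2\ell\to0$. So $y\in Y$, and $\Y y\to0$ as $z_0\to-\infty$.

\emph{Step 4: a Green function without a spectral gap.} Let $\chi_{z'}$ be the indicator of the band frequencies with $\gamma|z'|\ge1$. For $z,z'\le z_0$ put
\[
\mathcal G(z,z')=e^{(z-z')L}\big[1_{z>z'}-\chi_{z'}\Pi_+\big],\qquad Gg(z)=\int_{-\infty}^{z_0}\mathcal G(z,z')g(z')\,dz' .
\]
Uniformly in $\omega$,
\begin{equation}\label{G}
|\mathcal G|+|z'|\,|\Lambda\mathcal G|\le C|z'|\,e^{-|z|/|z'|}.
\end{equation}
Indeed, if $\chi_{z'}=1$, then $|\Pi_\pm|\le C|z'|$ and $|\Lambda\Pi_\pm|\le C$. In this case $\mathcal G=e^{-\gamma(z-z')}\Pi_-$ for $z>z'$. For $z<z'$ we have $\mathcal G=-e^{\gamma(z-z')}\Pi_+$, with $e^{\gamma(z-z')}\le e^{1-|z|/|z'|}$. If $\chi_{z'}=0$, only $0<x=z-z'\le|z'|$ contributes. Then ${\rm Re}\,\gamma x\le1$, so $|e^{xL}|\le C(1+x)$ and $|\Lambda e^{xL}|\le C$.

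Suppose $\|g(z')\|\le b(z')|z'|^{-3}$ with $b$ bounded, and set $b=0$ for $z'>z_0$. Then (\ref{G}) gives
\[
N_{Gg}(z)\le C\int_0^\infty(1+x)e^{-x}\,b(z/x)\,dx .
\]
This is at most $C\sup b$, and it tends to zero as $z\to-\infty$ if $b$ does. Moreover $(\partial_z-L)Gg=g$, because $\mathcal G$ solves the linear equation in $z$ and has a unit jump at $z=z'$.

By Step 2, the map $\mathcal T(y)=B(y)+Gg(y)$ therefore sends a small ball of $Y$ into $Y$, with $\mathcal T(0)=0$ and
\begin{equation}\label{LipT}
\Y{\mathcal T(y)-\mathcal T(y')}\le Cr\Y{y-y'}\qquad\text{for }\Y y,\Y{y'}\le2r .
\end{equation}
By (\ref{nf}), every solution in this ball satisfies $y-\mathcal T(y)\in V$.

\emph{Step 5: finding the spectrum.} For $v\in V$ with $\Y v\le r$, the function $v+R(v)$ is a solution. Hence
\[
E(v)=R(v)-\mathcal T\big(v+R(v)\big)\in V .
\]
We fix $r$ so small that the Lipschitz constants of $R$, $\mathcal T$ and $E$ are at most $1/2$. This is possible by (\ref{LipR}) and (\ref{LipT}).

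Let $y$ satisfy (a). By Step 3 we can choose $z_0$ with $\Y y\le r/4$. Then $v_*=y-\mathcal T(y)$ lies in $V$, and $\Y{v_*}\le r/2$. The contraction principle gives $v=v[\mu]$ with $\Y v\le r$ and $v+E(v)=v_*$. Thus $y'=u[\mu]-1$ satisfies
\[
y'-\mathcal T(y')=y-\mathcal T(y).
\]
Since $\mathcal T$ is a contraction, $y=y'$ for $z\le z_0$. This proves (a)$\Rightarrow$(b). $\square$

\subsection{Locations of the well-known excitations}

The CW is $\mu=0$. For an atom $c$ at $\alpha\in(0,\pi/2)$, together with its partner at $\alpha+\pi$, Eq.~(\ref{tau}) gives
\begin{equation}\label{pair}
\tau_n=1-2e^{-2in\alpha}\cos\alpha\,{\rm Re}\,\mathcal E+e^{-4in\alpha}|\mathcal E|^2,\qquad \mathcal E=\frac{c\,e^\theta}{\sin\alpha\cos\alpha}.
\end{equation}
After a translation this is the AB,
\[
u=e^{-2i\alpha}\,\frac{\cosh(\gamma z-2i\alpha)-\cos\alpha\cos\omega t}{\cosh\gamma z-\cos\alpha\cos\omega t},
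\]
with peak amplitude $1+2\cos\alpha$. If $u[\mu]$ is periodic in $t$, uniqueness forces $\mu$ to have finitely many atoms, and we recover the multi-ABs \cite{Its,AH,LM}. Theorem \ref{t2} extends this list to infinitely many atoms and to continuous spectra. The K-M is periodic in $z$ and the bright soliton has zero background, so neither emerges from the CW.

The RW is $u=P(z+it)$, where
\begin{equation}
P(\zeta)=1-\frac{4(1+2i\,{\rm Re}\,\zeta)}{1+4|\zeta|^2}.
\end{equation}
Its Fourier representation is
\[
P-1=-\frac{1+2iz}{\sqrt{1+4z^2}}\int e^{i\omega t-\frac12|\omega|\sqrt{1+4z^2}}\,d\omega,\qquad
\|P-1\|=\frac4{\sqrt{1+4z^2}}\sim\frac2{|z|}.
\]
The RW thus lies exactly on the border of condition (a), and no non-resonant spectrum generates it. As $z\to-\infty$ its perturbation behaves as $i\int e^{i\omega t+|\omega|z}d\omega$, a growing wave with nonzero spectral density at $\omega=0$. This gives the resonance of Ref.~\cite{ZL} a precise meaning.

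\subsection{From baseband instability to rogue waves}

Consider first a spectrum of bounded total variation, concentrated within $\delta$ of the frequencies $\pm2\sin\alpha_0$, with $0<\alpha_0<\pi/2$. Replacing $\alpha$ by $\alpha_0$ in $k$ and in $e^{-2in\alpha}$ changes (\ref{tau}) by $O(\delta)$, uniformly for $z\le Z$. The result is (\ref{pair}), with $ce^\theta$ replaced by the integral of $e^\theta d\mu$ over the first arc. There $\tau_0\ge\sin^2\alpha_0$, so $|u|\le1+2\cos\alpha_0+O(\delta)$. Over a fixed number of gain lengths, a narrow band away from resonance therefore stays below the RW amplitude $3$.

Now we compress the spectrum toward resonance. Let $\varrho\neq0$ be a finite complex measure whose support has minimum $s_1>0$ and maximum $s_2<\infty$. On the first arc, let $\mu_\delta$ be the image of $(\delta/4)\varrho$ under $\omega=\delta s$. Let $A(X)$ be the integral operator with kernel $e^{s'X}d\varrho(s')/(s+s')$. By Cauchy's determinant formula,
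\begin{equation}\label{F}
F(X)=\det\big(I-A(X)\big)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\prod_{j<l}\Big(\frac{x_j-x_l}{x_j+x_l}\Big)^2\prod_{j=1}^n\frac{e^{x_jX}d\varrho(x_j)}{2x_j}.
\end{equation}
We write $h(X)=\int e^{sX}d\varrho/(2s)$ for the trace of $A(X)$.

\begin{theorem}\label{t3}
(i) Let $\mathcal D\subset\mathbb C$ be a compact set in which the zeros $X_j$ of $F$ are simple. As $\delta\to0$, uniformly for $\delta(z+it)\in\mathcal D$,
\begin{equation}\label{gas}
u[\mu_\delta]=1+\sum_{X_j\in\mathcal D}\big[P(z+it-X_j/\delta)-1\big]+O(\delta).
\end{equation}

(ii) $F$ has infinitely many zeros. If $\varrho$ is replaced by $e^{ibs^3}\varrho$, all zeros are simple for all but countably many real $b$.

(iii) If $\varrho\ge0$, then $F$ has a simple real zero $X_0$ and no zero with ${\rm Re}\,X<X_0$. Moreover
\[
1\le h(X_0)\le\frac{s_1+s_2}{2\sqrt{s_1s_2}} .
\]
\end{theorem}

Thus RWs appear at $z={\rm Re}\,X_j/\delta$, $t={\rm Im}\,X_j/\delta$. Yang and Yang \cite{YY} located the Peregrine waves inside high-order rational solutions at the roots of the Yablonskii-Vorob'ev hierarchy. Our expansion follows the same two-term mechanism, with the polynomial replaced by an entire function of the MI spectrum.

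\emph{Proof of (i).} Put $X=\delta(z+it)$. On the first arc,
\[
\theta-2in\alpha=s(X-in\delta)+O(\delta^2),\qquad \frac\delta4S=\frac1{s+s'}+O(\delta^2),\qquad Q=1+O(\delta^2).
\]
Write the operator in (\ref{tau}) in blocks, as in Step 2 of Theorem \ref{t1}. Up to $O(\delta^2)$, the diagonal blocks are $A(X-in\delta)$ and $\overline{A(X+in\delta)}$. The off-diagonal blocks are $-(\delta/4)[\bar H+O(\delta)]$ and $(\delta/4)[H+O(\delta)]$, where $H\phi=\int\phi\,e^{sX}d\varrho$ has rank one.

The determinant is entire in the kernels and even in the prefactor $\delta/4$. For the limiting kernels and $F\ne0$, the Schur complement shows that the coefficient of $(\delta/4)^2$ is $|F|^2|H(I-A)^{-1}1|^2$. The operator $A$ is similar to the one with kernel $e^{(s+s')X/2}/(s+s')$, whose $X$-derivative has rank one. Hence $F'/F=-\frac12H(I-A)^{-1}1$, and the coefficient equals $4|F'|^2$. By continuity this also holds where $F=0$. Therefore
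\[
\tau_n=F(X-in\delta)\overline{F(X+in\delta)}+\tfrac14\delta^2|F'|^2+O(\delta^2|F|+\delta^3).
\]
With errors of the same size,
\[
\tau_0=|F|^2+\tfrac14\delta^2|F'|^2,\qquad \tau_1-\tau_0=-2i\delta\,{\rm Re}(F\bar F')-\delta^2|F'|^2 .
\]
Since the zeros are simple, $\tau_0$ is comparable to $(|F|+\delta)^2$ on $\mathcal D$. Division gives
\begin{equation}
u[\mu_\delta]=P(\zeta)+O(\delta),\qquad \zeta=\frac{F(X)}{\delta F'(X)},\qquad P(\infty)=1 .
\end{equation}
In a small fixed disc about $X_j$ we have $\zeta=\zeta_j+O(\delta|\zeta_j|^2)$, where $\zeta_j=(X-X_j)/\delta$. Since $|\nabla P|\le C/(1+|\zeta|^2)$, it follows that $P(\zeta)=P(\zeta_j)+O(\delta)$ there. Outside that disc $P(\zeta_j)-1=O(\delta)$, and outside all the discs $P(\zeta)-1=O(\delta)$. This proves (\ref{gas}).

\emph{Proof of (ii).} The $n$th term of (\ref{F}) is at most $q^{n(n-1)}(Ce^{s_2|X|})^n/n!$, where $q=(s_2-s_1)/(s_2+s_1)<1$. So $F$ is entire of order at most two. Also $F=1-h+O(e^{2s_1{\rm Re}X})$ for ${\rm Re}\,X\le0$.

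Suppose $F$ has finitely many zeros. By Hadamard's factorization $F'/F$ is rational. It decays exponentially as $X\to-\infty$, so $F\equiv1$. Then $h(X)=O(e^{2s_1x})$ uniformly on the lines ${\rm Re}\,X=x\le0$. Let $\varphi$ be a test function supported in $(0,3s_1/2)$. Integrating $h$ along such a line against the Fourier transform of $\varphi(s)e^{-sx}$ gives
\[
\int\frac{\varphi\,d\varrho}{2s}=O\big(x^2e^{s_1x/2}\big)\to0\qquad(x\to-\infty).
\]
This contradicts $s_1\in{\rm supp}\,\varrho$.

Next let $F(X,T)$ be the determinant for $e^{s^3T}\varrho$. For atomic $\varrho$, Eq.~(\ref{F}) is Hirota's multisoliton solution \cite{Hirota} of the bilinear Korteweg-de Vries equation
\[
(D_X^4-D_XD_T)F\cdot F=0 .
\]
The equation extends to all $\varrho$ by approximation. Suppose the analytic set $F=F_X=0$ in $\mathbb C^2$ contains a curve. The curve is not a line $T={\rm const}$, since $F(\cdot,T)\not\equiv0$. Near a generic point of it, $F=(X-X(T))^pU$ with $p\ge2$ and $U\neq0$. The lowest-order term of the bilinear equation is then $12p(p-1)U^2(X-X(T))^{2p-4}$, which does not vanish. Hence the set is discrete, and therefore countable. Taking $T=ib$ proves the claim.

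\emph{Proof of (iii).} For real $X$, the kernel $e^{(s+s')X/2}/(s+s')$ defines a positive semidefinite operator on $L^2(\varrho)$. The kernel is strictly positive, so the largest eigenvalue $\lambda(X)$ is simple and has a positive normalized eigenfunction $\phi$. Then
\[
\lambda'(X)=\tfrac12\Big(\int e^{sX/2}\phi\,d\varrho\Big)^2>0 .
\]
Put $c_0=2\sqrt{s_1s_2}/(s_1+s_2)$. The pointwise bounds $c_0/(2\sqrt{ss'})\le1/(s+s')\le1/(2\sqrt{ss'})$ give $c_0h\le\lambda\le h$. So $\lambda(X_0)=1$ at a unique point $X_0$. This point is a simple zero of $F$ and satisfies the stated bounds. For complex $X$, the symmetrized operator differs from that at ${\rm Re}\,X$ by unitary factors. Its norm is $\lambda({\rm Re}\,X)<1$ when ${\rm Re}\,X<X_0$, so $F(X)\neq0$ there. $\square$

\section{Conclusion and Discussion}

We have shown that the excitations approaching a CW at the rate $o(1/|z|)$ correspond one-to-one to the non-resonant MI spectra. The whole spectrum takes the place of the dominant frequency of Ref.~\cite{ZL}, and it determines the excitation at all distances through Eq.~(\ref{int}). The RW marks the border of this class.

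Theorem \ref{t3} gives an explicit relation between baseband MI and resonance for the scalar NLSE. A generic baseband spectrum of width $\delta$ produces Peregrine waves of amplitude $3+O(\delta)$, separated by distances of order $1/\delta$. The shape and phase of the spectrum set their positions, which suggests a way to control where they appear.

Some questions remain open. We have not classified the solutions that approach the CW at the rate $1/|z|$ or more slowly. Perturbations whose Fourier transform is not a finite measure, such as stationary noise on the whole line, are not covered. The results also concern exact solutions. In a fiber, noise at frequencies of higher gain competes with a slowly growing baseband signal, and its effect is not estimated here. Finally, Steps 2--4 in the proof of Theorem \ref{t2} do not use integrability, so they may be useful for other Kerr-type models.

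\end{document}
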